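\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Rsub}{\underline R}
\newcommand{\Rsup}{\overline R}
\newcommand{\Rel}{\mathfrak R}
\def\a{\alpha}
\def\e{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\bf A direct proof of the relaxation formula\\
for junction conditions\\ of coercive Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For coercive Hamilton-Jacobi equations on a junction with $N$ branches,
Forcadel and Monneau associate an effective junction condition $\Rel F_0$ with
any continuous monotone junction condition $F_0$. Their main theorem, which
defines $\Rel F_0$, states that a sub-relaxation operator and a
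super-relaxation operator commute. Their proof goes through a calculus of
set-valued Godunov semi-fluxes.

We prove this theorem in about a page, using only the definitions and the
intermediate value theorem. The continuity of $F_0$ is not needed. We then give
short proofs of the three descriptions of $\Rel F_0$, by Godunov fluxes, by
viscosity inequalities and by Riemann problems.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns time-dependent Hamilton-Jacobi equations on half lines
sharing one end point. For convex Hamiltonians, their study goes back to
\cite{ACCT,IMZ,IM}. Lions and Souganidis \cite{LS1,LS2} treated non-convex
Hamiltonians, and the monograph \cite{BC} surveys the subject.

A condition prescribed at the junction point may be incompatible with the
equations on the branches. It is therefore imposed in a weak sense, and one
looks for the effective condition that solutions really satisfy. Imbert and
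Monneau \cite{IM} found it for quasi-convex Hamiltonians, and Guerand \cite{G}
for non-convex Hamiltonians on a single branch. Forcadel, Imbert and Monneau
\cite{FIM} expressed Guerand's condition through two operators $\Rsub$ and
$\Rsup$, and related it to the Godunov flux.

The case of several branches is due to Forcadel and Monneau \cite{FM}. The
central point is the identity $\Rsub\,\Rsup F_0=\Rsup\,\Rsub F_0$. On one
branch it is obtained by discussing the sign of $F_0-H$. On several branches
the signs of the $F_0-H^\a$ may differ, and the authors point out at the start
of \cite[Section 4]{FM} that they have no direct argument. They solve a system
of equations involving the Godunov fluxes by regularization and compactness.
They then introduce two set-valued semi-fluxes, show that their actions
preserve continuity, monotonicity and semi-coercivity, compose these actions by
a lemma from \cite{FIM}, and identify them with $\Rsub$ and $\Rsup$. A last
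step removes the assumption that $F_0$ is semi-coercive. We know of no other
proof.

Our aim is to give a direct one. Instead of computing the two compositions at a
point $p$, we compare them with an arbitrary level $\lambda$. We move each
coordinate $p^\a$ until $H^\a$ reaches $\lambda$, to the right if $H^\a$ starts
below $\lambda$ and to the left if it starts above. At the point $z$ thus
obtained, the sign of $F_0(z)-\lambda$ places \emph{both} compositions on the
same side of $\lambda$. So no level separates them, and they are equal.

Two ingredients are already present in \cite{FM}. The alternative behind
implication \eqref{eq:move} below occurs in the proof of
\cite[Proposition 4.1]{FM}. The point $z$, at the particular level $\Rel
F_0(p)$, is the trace of the Riemann solution in \cite[Theorem 7.2]{FM}. What
is new is to leave the level free and to estimate both compositions at once,
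which makes all the steps listed above unnecessary. In the later sections we
use the critical slopes of \cite{IM} and Hopf's formula \cite{Hopf,BE}, and we
prove what we need about them. The only result quoted without proof is the
classical comparison principle on a half line, which is used for the uniqueness
statement of Section \ref{sec:riemann} and nowhere else.

\section{Main results}

\subsection{The junction problem}

Let $J$ be the union of $N\ge1$ copies $J_1,\dots,J_N$ of $[0,+\infty)$ whose
origins are identified, and let $J_\a^*=J_\a\setminus\{0\}$. At $x=0$, the
symbol $u_x$ stands for the vector of the $N$ one-sided derivatives of $u$. The
problem is
\begin{equation}\label{eq:HJ}
\left\{\begin{array}{ll}
u_t+H^\a(u_x)=0&\quad\mbox{on }(0,+\infty)\times J_\a^*,\quad \a=1,\dots,N,\\
u_t+F_0(u_x)=0&\quad\mbox{on }(0,+\infty)\times\{0\}.
\end{array}\right.
\end{equation}
Our assumptions are
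\begin{equation}\label{eq:H}
H^\a:\R\to\R\mbox{ is continuous and }H^\a(s)\to+\infty
\mbox{ as }|s|\to+\infty,\quad\mbox{for each }\a,
\end{equation}
\begin{equation}\label{eq:F}
F_0:\R^N\to\R\mbox{ is nonincreasing in each variable.}
\end{equation}
We say so explicitly when $F_0$ is also required to be continuous.

For vectors, the order $\le$, the minimum $\wedge$ and the maximum $\vee$ are
understood coordinate by coordinate. We write $q<p$ if $q^\a<p^\a$ for every
$\a$. For $p\in\R^N$, the function equal to $p^\a x$ on $J_\a$ is denoted by
$px$.

\subsection{The relaxation formula}

For $p\in\R^N$, let $H_{\min}(p)=\min_\a H^\a(p^\a)$ and
$H_{\max}(p)=\max_\a H^\a(p^\a)$, and let
$$H_-(p)=\max_\a H^\a_-(p^\a),\qquad\mbox{where}\quad
H^\a_-(p^\a)=\inf_{s\le p^\a}H^\a(s).$$
The sub- and super-relaxation of a nonincreasing function $F:\R^N\to\R$ are
$$\Rsub F(p)=\sup_{q\ge p}\min\{F(q),H_{\min}(q)\},\qquad
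\Rsup F(p)=\inf_{q\le p}\max\{F(q),H_{\max}(q)\}.$$
For continuous $F_0$, the following statement is \cite[Theorem 2.1]{FM}.

\begin{Theorem}[Commutation of the semi-relaxations]\label{th:main}
Assume \eqref{eq:H} and \eqref{eq:F}. Then
$$\Rsub\,\Rsup F_0=\Rsup\,\Rsub F_0.$$
This function, denoted by $\Rel F_0$, satisfies
$$\Rel F_0=\Rel\max(F_0,H_-)\ge H_-.$$
\end{Theorem}

\subsection{Weak and strong viscosity solutions}

The operator $\Rel$ matters because weak solutions of \eqref{eq:HJ} are exactly
strong solutions for the junction condition $\Rel F_0$, under a weak continuity
condition. This is the second main result of \cite{FM}, and it is Theorem
\ref{th:ws} below. Our proof shows that the subsolution inequality leads
directly to $\Rsup\,\Rsub F_0$, and the supersolution inequality to
$\Rsub\,\Rsup F_0$. The characteristic points and the reduction of test
functions used in \cite{FM} are not needed.

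\paragraph{Organization of the paper}
Section \ref{sec:relax} contains the whole proof of Theorem \ref{th:main}. The
remaining sections recover the three descriptions of $\Rel F_0$ given in
\cite{FM}: by Godunov fluxes in Section \ref{sec:godunov}, by viscosity
inequalities in Section \ref{sec:visc}, and by Riemann problems in Section
\ref{sec:riemann}. The general comparison principle stated in
\cite[Section 6]{FM} is neither used nor reproved.

\section{Relaxation operator}\label{sec:relax}

If $F$ is nonincreasing, the definitions show that $\Rsub F$ and $\Rsup F$ are
nonincreasing and that
\begin{equation}\label{eq:basic}
\min\{F,H_{\min}\}\le\Rsub F\le F\le\Rsup F\le\max\{F,H_{\max}\}.
\end{equation}
In particular, both compositions are well defined, finite and nonincreasing.

\subsection{Bounds across a box}

\begin{Lemma}[Bounds for both compositions]\label{lem:box}
Assume \eqref{eq:F}, and let $\Phi$ be either $\Rsub\,\Rsup F_0$ or
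$\Rsup\,\Rsub F_0$. Let $a\le b$ in $\R^N$ and $\lambda\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $F_0(b)\le\lambda$ and $H^\a\le\lambda$ on $[a^\a,b^\a]$ for all $\a$,
then $\Phi(p)\le\lambda$ for all $p\ge a$.
\item If $F_0(a)\ge\lambda$ and $H^\a\ge\lambda$ on $[a^\a,b^\a]$ for all $\a$,
then $\Phi(p)\ge\lambda$ for all $p\le b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove (i). For every nonincreasing $F$, we have
\begin{align}
F(c)\le\lambda\quad&\Longrightarrow\quad\Rsup F(c)\le\lambda
\qquad\mbox{for }c=a\mbox{ and for }c=b,\label{eq:keep}\\
F(b)\le\lambda\quad&\Longrightarrow\quad\Rsub F(a)\le\lambda.\label{eq:move}
\end{align}
Implication \eqref{eq:keep} follows from the last inequality in
\eqref{eq:basic}. To check \eqref{eq:move}, let $q\ge a$. Either $q\ge b$, and
then $F(q)\le\lambda$, or some $q^\a$ lies in $[a^\a,b^\a]$, and then
$H_{\min}(q)\le\lambda$.

Start from $F_0(b)\le\lambda$. Applying \eqref{eq:keep} and then
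\eqref{eq:move} gives $\Rsub\,\Rsup F_0(a)\le\lambda$. Applying \eqref{eq:move}
and then \eqref{eq:keep} gives $\Rsup\,\Rsub F_0(a)\le\lambda$. Since $\Phi$ is
nonincreasing, (i) follows.

Assertion (ii) is (i) applied to $-F_0(-\,\cdot)$ and $-H^\a(-\,\cdot)$, with
$(-b,-a,-\lambda)$ in place of $(a,b,\lambda)$. Indeed, this reflection
exchanges $\Rsub$ and $\Rsup$, and the proof of (i) does not use \eqref{eq:H}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Given $p\in\R^N$ and $\lambda\ge H_-(p)$, define $z=z(p,\lambda)\in\R^N$ by
\begin{equation}\label{eq:z}
z^\a=\left\{\begin{array}{ll}
\min\{s\ge p^\a:\ H^\a(s)=\lambda\}&\quad\mbox{if }H^\a(p^\a)\le\lambda,\\[2pt]
\max\{s\le p^\a:\ H^\a(s)=\lambda\}&\quad\mbox{if }H^\a(p^\a)>\lambda.
\end{array}\right.
\end{equation}
These closed sets are nonempty by the intermediate value theorem. In the first
case $H^\a$ tends to $+\infty$, and in the second case it attains the value
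$H^\a_-(p^\a)\le\lambda$ on $(-\infty,p^\a]$. By construction,
\begin{equation}\label{eq:zprop}
H^\a(z^\a)=\lambda,\qquad H^\a<\lambda\mbox{ on }[p^\a,z^\a),\qquad
H^\a>\lambda\mbox{ on }(z^\a,p^\a],
\end{equation}
where at least one of the two intervals is empty.

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $p\in\R^N$.

\medskip\noindent{\bf Step 1: both compositions are at least $H_-$.}
Since $H_{\max}\ge H_-$ and $H_-$ is nonincreasing, $\Rsup F\ge H_-$ for every
$F$. This settles the case of $\Rsup\,\Rsub F_0$. For the other composition,
pick $\beta$ with $H_-(p)=H^\beta_-(p^\beta)$. Choose $q\ge p$ with
$q^\beta=p^\beta$ and with the other coordinates so large that
$H^\a(q^\a)\ge H_-(p)$. Then
$$\Rsub\,\Rsup F_0(p)\ge\min\{H_-(q),H_{\min}(q)\}\ge H_-(p).$$

\noindent{\bf Step 2: the compositions are equal.}
Suppose that some $\lambda$ lies strictly between $\Rsub\,\Rsup F_0(p)$ and
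$\Rsup\,\Rsub F_0(p)$. By Step 1, $z=z(p,\lambda)$ is defined. We use
\eqref{eq:zprop} to apply Lemma \ref{lem:box}.
\begin{itemize}
\item If $F_0(z)\le\lambda$, part (i) with $a=p\wedge z$ and $b=z$ shows that
both values are $\le\lambda$.
\item If $F_0(z)\ge\lambda$, part (ii) with $a=z$ and $b=p\vee z$ shows that
both values are $\ge\lambda$.
\end{itemize}
Either conclusion contradicts the choice of $\lambda$.

\medskip\noindent{\bf Step 3: replacing $F_0$ by $\max(F_0,H_-)$.}
Since $H_-\le H_{\max}$, this replacement does not change
$\max\{F_0,H_{\max}\}$. Hence it changes neither $\Rsup F_0$ nor
$\Rel F_0=\Rsub\,\Rsup F_0$.
\end{proof}

\section{Godunov relaxation}\label{sec:godunov}

The Godunov flux of $H^\a$ is
$$G^\a(s,r)=\min_{[s,r]}H^\a\quad\mbox{if }s\le r,\qquad
G^\a(s,r)=\max_{[r,s]}H^\a\quad\mbox{if }s\ge r.$$
It is continuous, nondecreasing in $s$ and nonincreasing in $r$. By
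\eqref{eq:H}, the range of $G^\a(\cdot,r)$ is $[H^\a_-(r),+\infty)$. We write
$G_{\min}(q,p)$ and $G_{\max}(q,p)$ for the smallest and the largest of the
numbers $G^\a(q^\a,p^\a)$. We call $F_0$ \emph{semi-coercive} if
$F_0(q)\to+\infty$ as $\min_\a q^\a\to-\infty$.

Part (iii) of the next theorem is the Godunov formula of
\cite[Sections 3 and 4.1]{FM}.

\begin{Theorem}[Relaxation through Godunov fluxes]\label{th:godunov}
Assume \eqref{eq:H} and \eqref{eq:F}, and let $p\in\R^N$.
\begin{enumerate}[label=(\roman*)]
\item For every $q\in\R^N$,
$$\min\{F_0(q),G_{\min}(q,p)\}\le\Rel F_0(p)\le\max\{F_0(q),G_{\max}(q,p)\}.$$
\item The function $\Rel F_0$ is continuous, and
$$\Rel F_0(p)=\inf_{q\in\R^N}\max\{F_0(q),G_{\max}(q,p)\}.$$
\item If $F_0$ is continuous and semi-coercive, some $q\in\R^N$ satisfies
$F_0(q)=G^\a(q^\a,p^\a)$ for all $\a$. For any such $q$, this common value is
$\Rel F_0(p)$.
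\end{enumerate}
\end{Theorem}

\begin{proof}
{\bf Step 1: proof of (i).}
Let $\lambda$ be the right-hand side. If $q^\a\ge p^\a$, set
$[a^\a,b^\a]=[p^\a,q^\a]$. Otherwise let $a^\a=b^\a$ be a minimum point of
$H^\a$ on $[q^\a,p^\a]$. Then $H^\a\le\lambda$ on $[a^\a,b^\a]$, $a\le p$, and
$F_0(b)\le F_0(q)\le\lambda$. Lemma \ref{lem:box} (i) gives
$\Rel F_0(p)\le\lambda$. The lower bound follows in the same way from Lemma
\ref{lem:box} (ii), taking $[q^\a,p^\a]$ if $q^\a\le p^\a$, and a maximum point
of $H^\a$ on $[p^\a,q^\a]$ otherwise.

\medskip\noindent{\bf Step 2: proof of (ii).}
Let $\lambda>\Rel F_0(p)$ and $z=z(p,\lambda)$. By \eqref{eq:zprop},
$G^\a(z^\a,p^\a)=\lambda$ for all $\a$, so the lower bound in (i) forces
$F_0(z)<\lambda$. The infimum is therefore at most $\lambda$, and with the
upper bound in (i) this proves the formula. Continuity follows, because
$|G^\a(s,r)-G^\a(s,r')|$ is bounded, for every $s$, by the oscillation of
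$H^\a$ between $r$ and $r'$.

\medskip\noindent{\bf Step 3: proof of (iii).}
The last assertion is immediate from (i). For existence, let
$\lambda=\Rel F_0(p)\ge H_-(p)$. Each set
$Z^\a=\{s:G^\a(s,p^\a)=\lambda\}$ is a nonempty closed interval, with end
points $-\infty\le a^\a\le b^\a<+\infty$. Let $Z=\prod_\a Z^\a$.

For $q>b$ we have $G_{\min}(q,p)>\lambda$, so $F_0(q)\le\lambda$ by (i). By
continuity, $F_0(b)\le\lambda$. If all the $a^\a$ are finite, the upper bound
in (i), used for $q<a$, gives $F_0(a)\ge\lambda$ in the same way. If not, $F_0$
is unbounded above on $Z$ by semi-coercivity. In both cases $F_0$ takes the
value $\lambda$ on the connected set $Z$.
\end{proof}

\section{Viscosity solutions and relaxation}\label{sec:visc}

\subsection{Weak and strong solutions}

A test function is a continuous function on $(0,+\infty)\times J$ which is
$C^1$ on each $(0,+\infty)\times J_\a$. All the arguments of this section are
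local, so they also apply on a bounded time interval.

\begin{Definition}[Weak and strong solutions]
Let $F:\R^N\to\R$. An upper semi-continuous function $u$ is a \emph{strong
$F$-subsolution} if every test function $\varphi$ touching $u$ from above at a
point $(t_0,x_0)$ satisfies, at that point,
$$\varphi_t+H^\a(\varphi_x)\le0\quad\mbox{if }x_0\in J_\a^*,\qquad
\varphi_t+F(\varphi_x)\le0\quad\mbox{if }x_0=0.$$
\emph{Strong $F$-supersolutions} are lower semi-continuous, are touched from
below, and satisfy the reverse inequalities.

A \emph{weak $F_0$-subsolution} is a strong
$\min\{F_0,H_{\min}\}$-subsolution, and a \emph{weak $F_0$-supersolution} is a
strong $\max\{F_0,H_{\max}\}$-supersolution. A locally bounded function $u$ is
a weak (or strong) \emph{solution} if its upper semi-continuous envelope $u^*$
is a weak (or strong) subsolution and its lower semi-continuous envelope $u_*$
is a weak (or strong) supersolution.
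\end{Definition}

An upper semi-continuous function $u$ is \emph{weakly continuous} if
\begin{equation}\label{eq:wc}
u(t_0,0)=\limsup_{(t,x)\to(t_0,0),\ x\in J_\a^*}u(t,x)
\qquad\mbox{for all $t_0>0$ and all $\a$.}
\end{equation}

\subsection{Critical slopes}

The following lemma is due to Imbert and Monneau \cite[Section 2]{IM}. We
include a proof to keep the paper self-contained.

\begin{Lemma}[Critical slopes]\label{lem:slope}
Assume \eqref{eq:H} and fix $\a$. Let $\varphi$ be a test function, and set
$\lambda=-\varphi_t(t_0,0)$ and $p=\varphi_x(t_0,0)$. The limits below are taken
as $(t,x)\to(t_0,0)$ with $x\in J_\a^*$.
\begin{enumerate}[label=(\roman*)]
\item Let $u$ be a weakly continuous subsolution on $(0,+\infty)\times J_\a^*$,
touched from above by $\varphi$ at $(t_0,0)$. Then
$c^\a=p^\a+\limsup\,(u-\varphi)/x\le p^\a$ is finite, and
$H^\a(c^\a)\le\lambda$.
\item Let $u$ be a supersolution on $(0,+\infty)\times J_\a^*$, touched from
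below by $\varphi$ at $(t_0,0)$. If
$c^\a=p^\a+\liminf\,(u-\varphi)/x\ge p^\a$ is finite, then
$H^\a(c^\a)\ge\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Translate time so that $t_0=0$. Let $w=u-\varphi$, $\sigma=c^\a-p^\a$ and
$D_r=\{(t,x):x\ge0,\ t^2+x^2\le r^2\}$.

\medskip\noindent{\bf Step 1: the inequality in (i), when $\sigma$ is finite.}
Fix a smooth function $\chi\ge0$ on $\R^2$ which vanishes near the origin and
equals $1$ on the unit circle. Given $\e>0$, choose $0<r\le\e$ such that
$w\le(\sigma+\e)x$ on $D_r$, and set
$$\psi(t,x)=(\sigma-\e)x+2\e r\,\chi(t/r,x/r).$$
Then $w-\psi\le0$ on $\partial D_r$. By the definition of $\sigma$, we have
$w-\psi>0$ at some points arbitrarily close to the origin. So $w-\psi$ attains
its maximum over $D_r$ at an interior point, where $\varphi+\psi$ satisfies the
subsolution inequality. The gradient of $\varphi+\psi$ at this point tends to
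$(-\lambda,c^\a)$ as $\e\to0$. Hence $H^\a(c^\a)\le\lambda$.

This step uses neither coercivity nor \eqref{eq:wc}. Applied to $-u$, $-\varphi$
and $-H^\a(-\,\cdot)$, it proves (ii).

\medskip\noindent{\bf Step 2: $\sigma$ is finite in (i).}
Suppose that $\sigma=-\infty$. Choose $L>0$ such that $H^\a>\lambda+1$ on
$(-\infty,p^\a+1-L]$, and then $r>0$ such that $w\le-(L+1)x$ on $D_r$. For
$\delta>0$ we have
$$w+Lx-t^2-\delta/x\ \le\ -x-t^2-\delta/x\qquad\mbox{on }D_r\cap\{x>0\}.$$
So the left-hand side attains its maximum $M_\delta\le0$ at a point
$(t_\delta,x_\delta)$ with $x_\delta>0$. By \eqref{eq:wc}, $M_\delta\to0$ as
$\delta\to0$, and therefore $(t_\delta,x_\delta)\to(0,0)$. For small $\delta$
this point is interior, and there
$$\varphi_t+2t_\delta+H^\a\big(\varphi_x-L-\delta/x_\delta^2\big)\le0.$$
As $\delta\to0$, this contradicts the choice of $L$.
\end{proof}

\subsection{Equivalence of weak and strong solutions}

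We can now prove \cite[Proposition 5.9]{FM}.

\begin{Theorem}[Weak $F_0$-solutions and strong $\Rel F_0$-solutions]\label{th:ws}
Assume \eqref{eq:H} and \eqref{eq:F}, with $F_0$ continuous.
\begin{enumerate}[label=(\roman*)]
\item Every strong $\Rel F_0$-subsolution is a weak $F_0$-subsolution. Every
weakly continuous weak $F_0$-subsolution is a strong $\Rel F_0$-subsolution.
\item A function is a weak $F_0$-supersolution if and only if it is a strong
$\Rel F_0$-supersolution.
\end{enumerate}
\end{Theorem}

\begin{proof}
{\bf Step 1: from strong to weak.}
It suffices to note that, by \eqref{eq:basic} and Theorem \ref{th:main},
$$\min\{F_0,H_{\min}\}\le\Rsub F_0\le\Rel F_0\le\Rsup F_0\le\max\{F_0,H_{\max}\}.$$

\noindent{\bf Step 2: from weak to strong, for subsolutions.}
Let $\varphi$ touch $u$ from above at $(t_0,0)$, and let $\lambda$, $p$, $c$ be
as in Lemma \ref{lem:slope} (i). Then $c\le p$ and $H_{\max}(c)\le\lambda$. For
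$q>c$, the test function $\varphi+(q-p)x$ still touches $u$ from above at
$(t_0,0)$, so $\min\{F_0(q),H_{\min}(q)\}\le\lambda$. By continuity this holds
for all $q\ge c$, which means that $\Rsub F_0(c)\le\lambda$. Hence
$$\Rsup\,\Rsub F_0(p)\le\max\{\Rsub F_0(c),H_{\max}(c)\}\le\lambda.$$

\noindent{\bf Step 3: from weak to strong, for supersolutions.}
Let $\varphi$ touch $u$ from below at $(t_0,0)$, and let $\lambda$, $p$, $c$ be
as in Lemma \ref{lem:slope} (ii). Using coercivity, replace each infinite
$c^\a$ by a real number $c^\a\ge p^\a$ with $H^\a(c^\a)\ge\lambda$. Then
$c\ge p$ and $H_{\min}(c)\ge\lambda$. For $q<c$, the function $\varphi+(q-p)x$
touches $u$ from below at $(t_0,0)$. As in Step 2 we get
$\Rsup F_0(c)\ge\lambda$, and
$$\Rsub\,\Rsup F_0(p)\ge\min\{\Rsup F_0(c),H_{\min}(c)\}\ge\lambda.$$
By Theorem \ref{th:main}, Steps 2 and 3 are the required inequalities.
\end{proof}

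\section{Relaxation and the Riemann problem}\label{sec:riemann}

Fix $p\in\R^N$. By a \emph{solution of the Riemann problem} we mean a weak
$F_0$-solution $u$ of \eqref{eq:HJ} such that $u^*$ is weakly continuous,
$u^*(0,x)\le px\le u_*(0,x)$ on $J$, and $u-px$ is bounded on $[0,T)\times J$
for each $T>0$.

Set $\lambda=\Rel F_0(p)$. Since $\lambda\ge H_-(p)$, formula \eqref{eq:z}
defines $\hat p=z(p,\lambda)$. Let $I^\a$ be the segment with end points $p^\a$
and $\hat p^\a$. For $t\ge0$ and $x\in J_\a$, we define $U$ by Hopf's formula
\cite{Hopf,BE}:
$$U(t,x)=\left\{\begin{array}{ll}
\displaystyle\max_{s\in I^\a}\,\{sx-tH^\a(s)\}&\quad\mbox{if }\hat p^\a\le p^\a,\\[8pt]
\displaystyle\min_{s\in I^\a}\,\{sx-tH^\a(s)\}&\quad\mbox{if }\hat p^\a>p^\a.
\end{array}\right.$$
By \eqref{eq:zprop}, $U(t,0)=-\lambda t$ on every branch, so $U$ is well defined
at the junction point. It is Lipschitz continuous, positively homogeneous of
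degree one, and convex or concave on each branch. The next result therefore
contains \cite[Theorems 7.1 and 7.2]{FM}.

\begin{Theorem}[The Riemann formula]\label{th:riemann}
Assume \eqref{eq:H} and \eqref{eq:F}, with $F_0$ continuous. Then $U$ is the
unique solution of the Riemann problem. For $t>0$ it satisfies
$$-U_t(t,0)=\Rel F_0(p),\qquad U_x(t,0)=\hat p.$$
Moreover,
$\Rel F_0(p)=\Rel F_0(\hat p)=H^\a(\hat p^\a)=G^\a(\hat p^\a,p^\a)$ for all $\a$.
\end{Theorem}

We use the following classical comparison principle, see
\cite[Chapter 2]{Barles}. Let $K:\R\to\R$ be continuous, and let $w_1,w_2$ be
bounded functions on $[0,T)\times[0,+\infty)$, one of which is Lipschitz
continuous. Assume that $w_1$ is an upper semi-continuous subsolution and $w_2$
a lower semi-continuous supersolution of $w_t+K(w_x)=0$ in
$(0,T)\times(0,+\infty)$. If $w_1\le w_2$ on $\{t=0\}\cup\{x=0\}$, then
$w_1\le w_2$ everywhere.

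\begin{proof}
The equalities $H^\a(\hat p^\a)=G^\a(\hat p^\a,p^\a)=\lambda$ follow from
\eqref{eq:zprop}.

\medskip\noindent{\bf Step 1: $\Rel F_0=\lambda$ at $\hat p$, $p\vee\hat p$ and
$p\wedge\hat p$.}
The function $F_1=\max(F_0,H_-)$ is continuous and semi-coercive, and
$\Rel F_1=\Rel F_0$. Theorem \ref{th:godunov} (iii) gives $q$ with
$F_1(q)=G^\a(q^\a,p^\a)=\lambda$ for all $\a$. If $p^\a<\hat p^\a$, then
$G^\a(s,p^\a)<\lambda$ for $s<\hat p^\a$, so $q^\a\ge\hat p^\a$ and
$$\lambda=H^\a(\hat p^\a)\le G^\a(q^\a,\hat p^\a)\le G^\a(q^\a,p^\a)=\lambda.$$
If $p^\a>\hat p^\a$, the same argument applies with all inequalities reversed.
Thus $G^\a(q^\a,\hat p^\a)=\lambda$ for all $\a$. The claim follows from Theorem
\ref{th:godunov} (i), applied to $F_1$ with this same $q$ at each of the three
points.

\medskip\noindent{\bf Step 2: $U$ is a solution.}
Clearly $U(0,x)=px$, and $|U-px|\le t\max_{I^\a}|H^\a|$ on $J_\a$. Consider a
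branch with $\hat p^\a\le p^\a$, the other case being symmetric. As a maximum
of affine solutions, $U$ is a subsolution for $x>0$. Let a test function with
gradient $(\tau,s)$ touch $U$ from below at $(t,x)$, with $t,x>0$. The slopes
of $U(t,\cdot)$ lie in $I^\a$, so $s\in I^\a$. By homogeneity,
$$\tau t+sx=U(t,x)\ge sx-tH^\a(s),$$
that is, $\tau+H^\a(s)\ge0$. So $U$ is also a supersolution for $x>0$.

For $x=0$ and $t>0$, \eqref{eq:zprop} shows that $s=\hat p^\a$ is the only
maximizer in the definition of $U$. Maximizers thus tend to $\hat p^\a$ as
$x\to0$, and $U(t,x)=-\lambda t+\hat p^\a x+o(x)$. Hence $U_x(t,0)=\hat p$. A
test function touching $U$ from above at $(t,0)$ has $\varphi_t=-\lambda$ and
$\varphi_x\ge\hat p$, so $\varphi_t+\Rel F_0(\varphi_x)\le0$ by Step 1. From
below, the inequalities are reversed. So $U$ is a strong $\Rel F_0$-solution,
and a weak $F_0$-solution by Theorem \ref{th:ws}.

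\medskip\noindent{\bf Step 3: uniqueness.}
Let $u$ be a solution of the Riemann problem. By Theorem \ref{th:ws}, it is a
strong $\Rel F_0$-solution. Let $q=p\vee\hat p$, so that $H_{\min}(q)\ge\lambda$
and $\Rel F_0(q)=\lambda$. We claim that $u^*\le-\lambda t+qx$. Otherwise, there
are $T,\eta>0$ such that, for all small $\e>0$, the function
$$u^*(t,x)+\lambda t-qx-\frac{\eta}{T-t}-\e\sqrt{1+x^2}$$
has a positive supremum over $[0,T)\times J$. Since $q\ge p$, the supremum is
attained, at a point with $t>0$. Depending on whether this point has
$x\in J_\a^*$ or $x=0$, we obtain
$$\frac{\eta}{T^2}-\lambda+H^\a\big(q^\a+O(\e)\big)\le0\qquad\mbox{or}\qquad
\frac{\eta}{T^2}-\lambda+\Rel F_0(q)\le0.$$
Both are impossible for small $\e$, which proves the claim. Symmetrically,
$u_*\ge-\lambda t+(p\wedge\hat p)x$.

In particular, $u^*\le U\le u_*$ on $\{t=0\}\cup\{x=0\}$. On each branch we
subtract $p^\a x$ and apply the classical comparison principle with
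$K=H^\a(p^\a+\cdot)$. This gives $u^*\le U\le u_*$ everywhere, so $u=U$.
\end{proof}

\end{document}
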